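\documentclass[a4paper, 11pt]{article}
\title{The Nash-constructible Smith sequence\\ via a lexicographic fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\maketitle

\begin{abstract}
F. Priziac proved that the Smith short exact sequence of a real algebraic variety with involution has a filtered version, for the Nash-constructible filtration which realizes the weight complex of C. McCrory and A. Parusi\'nski. We give an elementary proof of this theorem. The points that are lexicographically larger than their image form a fundamental domain away from the fixed points, and twice the characteristic function of this domain is Nash-constructible. Intersecting invariant chains with it gives exactness, directly on singular and noncompact varieties. We also obtain the cutting of a Nash manifold along an arc-symmetric subset, on which the original proof rests, from one explicit function.
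\end{abstract}
\footnote{Keywords: weight filtration, real algebraic varieties, involutions, Smith exact sequence, Nash-constructible functions, fundamental domain.}

\section{Introduction}

The Borel-Moore homology with $\Z_2$ coefficients of a real algebraic variety carries a weight filtration, which B. Totaro (\cite{Tot}) modelled on that of P. Deligne for complex varieties (\cite{Del}). C. McCrory and A. Parusi\'nski (\cite{MCP}) derived it from a filtered complex, the weight complex, by means of the work of F. Guill\'en and V. Navarro Aznar (\cite{GNA}). Following H. Pennaneac'h, they realized this complex by a filtration $\N$ on semialgebraic chains, in which the degree of a chain is read from the divisibility by powers of $2$ of a Nash-constructible function representing it.

In \cite{Pri}, F. Priziac brought finite group actions into this theory. His central result concerns an involution $\sigma$: apart from its restriction to the fixed points, an invariant chain of degree $\alpha$ has the form $(1+\sigma)c'$ with $c'$ of degree at most $\alpha+1$. This gives a filtered Smith exact sequence (\cite{Pri} Proposition 5.2 and Th\'eor\`eme 5.5), which is applied in \cite{Pri-EWF} to additive invariants of varieties with action. The proof in \cite{Pri}, the only one we know of, starts with pure chains. Equivariant compactification and equivariant resolution of singularities reduce their case to that of a compact Nash manifold, which is then cut in two along an arc-symmetric subset (\cite{Pri} Th\'eor\`eme 4.1). The cut comes from a classifying map on the quotient of the free part. That map is extended to a Nash compactification, approximated by a transverse Nash map, and lifted to a sphere.

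In this article, we prove the filtered Smith sequence (proposition \ref{split} and theorem \ref{smith}) with none of these steps. The definition of $\N$ asks for no smoothness of the cut. All it needs is a fundamental domain $D$ such that $2\cdot\one_D$ is Nash-constructible. For $X\subset\R^n$, one can take
$$D=\{x\in X~|~\text{the first nonzero coordinate of $x-\sigma(x)$ is positive}\},$$
because $2\cdot\one_D$ is a polynomial expression in signs of polynomials. For a general variety, the number of a chart serves as an extra coordinate (proposition \ref{domain}). The chain $c'$ is then $c\cap D$.

The cutting theorem for Nash manifolds is thus no longer needed. As it has its own interest, we prove it too, using the function $\langle v,x-\sigma(x)\rangle$ for a generic vector $v$ (theorem \ref{cut}). The word ``boundary'' in that statement requires some care (remark \ref{boundary}). We do not revisit the other results of \cite{Pri}, on the characterization of the weight complex with action and on quotients by free actions.

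Several ingredients are borrowed. Intersecting chains by multiplying their representing functions (lemma \ref{product}) is the last step of Priziac's own proof. That the sign of a polynomial is algebraically constructible, in the sense of \cite{MCP-ACF}, is the easy direction of the theorem of A. Parusi\'nski and Z. Szafraniec (\cite{PS}). Choosing one cell in each free orbit is the classical way to the unfiltered Smith sequence (\cite{Bre} Chapter III). Choosing the lexicographically extreme point of an orbit is a standard device (see \cite{Bed} for a recent semialgebraic use), and the half used in theorem \ref{cut} is a Dirichlet domain when $\sigma$ is orthogonal. Our contribution is to observe that these naive domains already have the required regularity.
\\

Sections \ref{sec_chains} and \ref{sec_filtration} recall the definitions of chains and of the filtration, and draw two lemmas from them. The fundamental domain is built in section \ref{sec_cut}, where we also treat Nash manifolds. The Smith sequence follows in section \ref{sec_smith}.

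\section{Semialgebraic chains and involutions} \label{sec_chains}

As in \cite{MCP} and \cite{Pri}, real algebraic varieties are reduced separated schemes of finite type over $\R$. We use the same letter for a variety and for its set of real points. Throughout, $X$ is such a variety, $\sigma$ is an algebraic involution of $X$, and $X^G$ is the closed subvariety of fixed points of the resulting action of $G=\Z/2\Z$.

\begin{de} \label{chains} {\rm(\cite{MCP} Appendix)} A $k$-chain of $X$ is the class $[A]$ of a semialgebraic subset $A\subset X$ of dimension $\leq k$, two subsets being identified when their symmetric difference has dimension $<k$. Symmetric difference makes the set $C_k(X)$ of $k$-chains a $\Z_2$-vector space.

For $A$ closed, $\partial[A]=[\partial_\chi A]$, where $\partial_\chi A$ is the set of points of $A$ at which the link of $A$ has odd Euler characteristic.
\end{de}

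Only closed representatives are used in \cite{MCP}. This gives the same chains, since $\dim(cl(A)\setminus A)<\dim A$ for nonempty $A$ (\cite{BCR} Proposition 2.8.13).

The involution acts on the complex $C_*(X)$ by $\sigma[A]=[\sigma(A)]$. If $c=[A]\in C_k(X)$ and $E\subset X$ is semialgebraic, the $k$-chain
$$c\cap E:=[A\cap E]$$
does not depend on the representative $A$, and it is linear in $c$. The identities
\begin{equation} \label{rules}
c\cap(E\sqcup E')=c\cap E+c\cap E',\qquad \sigma(c\cap E)=(\sigma c)\cap\sigma(E)
\end{equation}
hold because they hold for sets. For a closed subvariety $Y$, we regard $C_*(Y)$ as a subcomplex of $C_*(X)$, and the restriction $c_{|Y}$ is $c\cap Y$.

\section{The Nash-constructible filtration} \label{sec_filtration}

We recall the definitions of \cite{MCP} section 3. A function on $\PP^n(\R)$ is Nash-constructible if it is an integer combination of functions $x\mapsto\chi(\pi^{-1}(x)\cap Z')$, where $\pi:Z\to\PP^n(\R)$ is a regular map on a projective real algebraic set and $Z'$ is a connected component of $Z$. On an affine variety one takes the restrictions of such functions. On a general variety one asks that the restriction to each affine chart be Nash-constructible. These functions form a ring, and they restrict to closed subvarieties.

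The only example we need is the sign of a polynomial $p$ on $\R^n$. It is Nash-constructible because
$$1+\sgn p(x)=\#\{t\in\R~|~t^2=p(x)\}.$$
Explicitly, if $\tilde p$ is a homogenization of $p$ of degree $d$, this is the cardinality of the fibre over $x\in\R^n$ of the algebraic set $\{x_0^d\,t_1^2=\tilde p(x_0,\ldots,x_n)\,t_0^2\}\subset\PP^n(\R)\times\PP^1(\R)$.

\begin{de} \label{filtration} A function on $X$ is generically Nash-constructible in dimension $k$ if it agrees with a Nash-constructible function outside a semialgebraic set of dimension $<k$. For $-k\leq\alpha\leq0$, a chain $c\in C_k(X)$ belongs to $\N_\alpha C_k(X)$ if there is such a function $\varphi:X\to2^{k+\alpha}\Z$ with
$$c=\left[\{x\in X~|~\varphi(x)\notin2^{k+\alpha+1}\Z\}\right].$$
We then say that $\varphi$ represents $c$ in degree $\alpha$.
\end{de}

One has $\N_\alpha C_k(X)=0$ for $\alpha<-k$ and $\N_\alpha C_k(X)=C_k(X)$ for $\alpha\geq0$. The $\N_\alpha C_*(X)$ form an increasing filtration by subcomplexes, functorial for proper regular morphisms (\cite{MCP} section 3). In particular, it is respected by $\sigma$ and by the inclusion of $X^G$ in $X$.

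Call a function $f:X\to\R$ \emph{piecewise regular} if $X$ has a finite partition into Zariski locally closed subsets on each of which $f$ is regular. No continuity is required.

\begin{lem} \label{sign} If $f$ is piecewise regular, then $2\cdot\one_{\{f>0\}}$ is Nash-constructible.
\end{lem}

\begin{proof} We may restrict to an affine chart, contained in some $\R^n$. After refining the partition, and taking sums of squares of equations, the pieces have the form $\{a_j=0,\ b_j\neq0\}$, and on the $j$-th piece $f=p_j/q_j$ with $q_j$ nowhere zero. Here $a_j,b_j,p_j,q_j$ are polynomials. Then
$$\sgn f=\sum_j\left(1-\sgn(a_j^2)\right)\sgn(b_j^2p_jq_j)\qquad\text{and}\qquad 2\cdot\one_{\{f>0\}}=\sgn f+(\sgn f)^2$$
lie in the ring generated by signs of polynomials.
\end{proof}

\begin{lem} \label{product} Let $E\subset X$ be a semialgebraic set such that $2\cdot\one_E$ is Nash-constructible. If $c\in\N_\alpha C_k(X)$, then $c\cap E\in\N_{\alpha+1}C_k(X)$.
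\end{lem}

\begin{proof} There is nothing to prove unless $-k\leq\alpha<0$. Let $\varphi$ represent $c$ in degree $\alpha$. The product $(2\cdot\one_E)\,\varphi$ is generically Nash-constructible in dimension $k$ and takes its values in $2^{k+\alpha+1}\Z$. Its value at $x$ is outside $2^{k+\alpha+2}\Z$ exactly when $x\in E$ and $\varphi(x)\notin2^{k+\alpha+1}\Z$. So it represents $c\cap E$ in degree $\alpha+1$.
\end{proof}

\section{Cutting a variety equipped with an action of $G=\Z/2\Z$} \label{sec_cut}

The next proposition contains all the geometry needed for the Smith sequence.

\begin{prop} \label{domain} There is a semialgebraic subset $D$ of $X$ such that $2\cdot\one_D$ is Nash-constructible and
$$X=X^G\sqcup D\sqcup\sigma(D).$$
\end{prop}

\begin{proof} Cover $X$ by affine charts $u_i:U_i\hookrightarrow\R^n$, $1\leq i\leq m$. For $x\in X$, put $u(x):=(i,u_i(x))\in\R^{1+n}$, where $i$ is the least index with $x\in U_i$. The map $u$ is injective and its coordinates are piecewise regular. Hence $\delta:=u-u\circ\sigma$ has piecewise regular coordinates, vanishes exactly on $X^G$, and satisfies $\delta\circ\sigma=-\delta$.

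Let $f(x)$ be the first nonzero coordinate of $\delta(x)$, with $f(x):=0$ if $\delta(x)=0$. Subdividing the pieces according to which coordinates of $\delta$ vanish, we see that $f$ is piecewise regular. Moreover $f\circ\sigma=-f$ and $\{f=0\}=X^G$. Take $D:=\{f>0\}$, so that $\sigma(D)=\{f<0\}$, and apply lemma \ref{sign}.
\end{proof}

The rest of this section is not used in section \ref{sec_smith}. On a Nash manifold, replacing the first nonzero coordinate by a generic linear form gives the cutting theorem (\cite{Pri} Th\'eor\`eme 4.1). Recall that Nash manifolds and Nash maps are analytic (\cite{BCR} Proposition 8.1.8). A semialgebraic set is arc-symmetric if it contains every analytic arc of which it contains a nontrivial subarc (\cite{Kur}).

\begin{theo} \label{cut} Let $M\subset\R^N$ be a compact connected Nash submanifold of dimension $n$, and let $\sigma\neq id$ be a Nash involution of $M$, for instance an algebraic one. There are a closed semialgebraic set $A\subset M$ and a $\sigma$-stable arc-symmetric set $S\subset M$ of dimension $n-1$ such that
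$$M=A\cup\sigma(A),\qquad S=A\cap\sigma(A),$$
and $S$ is the topological boundary of $A$ in $M$. Moreover $S=cl(\partial_\chi A)$, and so $\partial[A]=[S]$.
\end{theo}

\begin{proof} \underline{(i) The function.} The function $(x,v)\mapsto\langle v,x-\sigma(x)\rangle$ is a submersion on $(M\setminus M^G)\times\R^N$, since its gradient in $v$ is $x-\sigma(x)\neq0$. By the parametric form of Sard's theorem (\cite{GP} Chapter 2, \S3), for almost every $v$ the function
$$f:M\to\R~;~x\mapsto\langle v,x-\sigma(x)\rangle$$
has no critical zero in $M\setminus M^G$. Fix such a $v$. Then $f$ is Nash and $f\circ\sigma=-f$. As $M\setminus M^G$ is nonempty, $f$ is not identically zero.
\\

\underline{(ii) The cut.} Put $A:=\{f\geq0\}$ and $S:=\{f=0\}$. Since $\sigma(A)=\{f\leq0\}$, the two displayed equalities hold and $S$ is stable. As $M$ is connected and the analytic function $f$ takes both signs, $S$ is nonempty and nowhere dense. It is a compact analytic set, hence arc-symmetric by the identity principle.
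\\

\underline{(iii) The boundary.} The function $f$ takes both signs in every neighbourhood of a point $x\in S$. If $x\notin M^G$, this is because $d_xf\neq0$. If $x\in M^G$, take $y\notin S$ close to $x$: then $\sigma(y)$ is also close to $x$, and $f(\sigma(y))=-f(y)$. So $S$ is the topological boundary of $A$. It also follows that $S$ disconnects every small ball around $x$, which a semialgebraic set of codimension $\geq2$ cannot do. Thus $S$ has dimension $n-1$ at each of its points.

Triangulate $M$ with $S$ as a subcomplex (\cite{BCR} Theorem 9.2.1). The union of the open $(n-1)$-simplices of $S$ is dense in $S$. Each of them is a face of exactly two $n$-simplices, and by the above $f$ has opposite signs inside these two. At its points, $A$ is therefore locally a half-space, and the link of $A$ has Euler characteristic $1$. At a point of $A\setminus S$, the link is a sphere, of even Euler characteristic. Hence $\partial_\chi A$ is a dense subset of $S$.
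\end{proof}

\begin{rem} \label{boundary} In \cite{Pri} the conclusion is written $S=\partial A$, and only the equality of chains $\partial[A]=[S]$ is used afterwards. It must be read in one of the senses above, because the pointwise equality $S=\partial_\chi A$ cannot always be achieved.

Take $M=\PP^2(\R)$ and $\sigma[x:y:z]=[x:y:-z]$. Suppose that $A$ is closed and semialgebraic, with $M=A\cup\sigma(A)$ and $S=A\cap\sigma(A)=\partial_\chi A$. Triangulate $M$ compatibly with $A$ and $\sigma(A)$. Since $S=\partial_\chi A$, it is a graph, whose edges are those lying on exactly one triangle of $A$. An edge of $A$ lying on no triangle of $A$ would be in $\sigma(A)$, hence in $S$, so there is none. At a vertex $x$ of $S$, the link of $A$ thus consists of an odd number $m_x$ of disjoint arcs, and $2m_x$ edges of $S$ meet at $x$. So $\chi(S)=\sum_x(1-m_x)$ is even, which contradicts $1=\chi(M)=2\chi(A)-\chi(S)$.
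\end{rem}

\section{The Nash-constructible Smith short exact sequence} \label{sec_smith}

We return to an arbitrary real algebraic variety $X$ with an algebraic involution $\sigma$, and we fix a set $D$ as in proposition \ref{domain}. The two results below are Proposition 5.2 and Th\'eor\`eme 5.5 of \cite{Pri}, the first one with an explicit $c'$.

\begin{prop} \label{split} Let $k\geq0$, $\alpha\in\Z$, and let $c\in\N_\alpha C_k(X)$ satisfy $\sigma c=c$. Then
$$c=c_{|X^G}+(1+\sigma)c',$$
where $c_{|X^G}\in\N_\alpha C_k(X^G)$ and $c':=c\cap D\in\N_{\alpha+1}C_k(X)$.
\end{prop}

\begin{proof} By (\ref{rules}) and the invariance of $c$,
$$c=c\cap X^G+c\cap D+c\cap\sigma(D)=c_{|X^G}+c'+\sigma c'.$$
If $\varphi$ represents $c$ in degree $\alpha$, its restriction to $X^G$ represents $c_{|X^G}$ in degree $\alpha$. Lemma \ref{product} gives $c'\in\N_{\alpha+1}C_k(X)$.
\end{proof}

\begin{de} Following \cite{Pri}, we set
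$$T^{\alpha+1}_k(X):=\{c\in\N_{\alpha+1}C_k(X)~|~(1+\sigma)c\in\N_\alpha C_k(X)\}.$$
\end{de}

These spaces form a subcomplex of $C_*(X)$, since $\partial$ commutes with $\sigma$ and respects the filtration.

\begin{theo} \label{smith} For every $\alpha\in\Z$, the maps $(a,b)\mapsto a+b$ and $1+\sigma$ give an exact sequence of complexes
$$0\to\N_\alpha C_*(X^G)\oplus(1+\sigma)T^{\alpha+1}_*(X)\to\N_\alpha C_*(X)\to(1+\sigma)\N_\alpha C_*(X)\to0.$$
\end{theo}

\begin{proof} Both maps commute with $\partial$, and the second is onto. Their composite is zero, because $\sigma$ fixes the chains of $X^G$ and $(1+\sigma)^2=0$.

Let $a\in C_k(X^G)$ and $b=(1+\sigma)\gamma$. By (\ref{rules}), $b\cap X^G=(1+\sigma)(\gamma\cap X^G)=0$, so $(a+b)\cap X^G=a$. Thus $a+b=0$ forces $a=b=0$, and the first map is injective.

Finally, let $c\in\N_\alpha C_k(X)$ satisfy $(1+\sigma)c=0$, and write $c=c_{|X^G}+(1+\sigma)c'$ as in proposition \ref{split}. Then $c'\in\N_{\alpha+1}C_k(X)$ and $(1+\sigma)c'=c+c_{|X^G}\in\N_\alpha C_k(X)$. So $c'\in T^{\alpha+1}_k(X)$, and $c$ is in the image of the first map.
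\end{proof}

\begin{rem}
\begin{itemize}
\item The same set $D$ serves for all chains, dimensions and degrees, and $c'$ depends linearly on $c$. We did not use the standing assumption of \cite{Pri} that each orbit lies in an affine open subscheme.
\item The shift from $\alpha$ to $\alpha+1$ is necessary. Let $X$ be the circle with the antipodal involution, and $c=[X]\in\N_{-1}C_1(X)$. Any $c'\in\N_{-1}C_1(X)$ has its boundary in $\N_{-1}C_0(X)=0$. So $c'$ is $0$ or $[X]$, and $(1+\sigma)c'=0\neq c$.
\end{itemize}
\end{rem}

\end{document}
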